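# Extended avalanches and an anomalous pseudogap in the XY spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-temperature avalanches in the fully connected XY spin glass. Simulations by Sharma, Andreanov and Müller indicated that a typical avalanche involves a few percent of the spins, that the mode triggering it has a fractal support, and that avalanche sizes are not scale-free. We prove that *every* avalanche on the hysteresis loop, in any bounded range of fields, moves all but an arbitrarily small fraction of the spins by at least a fixed multiple of its root-mean-square amplitude. The same holds for the soft modes, whose support is therefore extensive. For the rotation-invariant Parisi solution at zero temperature, we prove that $1-q(x)$ is of order $(\beta x)^{-2}$ and that the cavity fields have a pseudogap strictly between linear and quadratic. This excludes the discontinuity at the top of $q(x)$ proposed to explain the simulations. Through the standard replica and cavity formulas, it gives scale-free equilibrium avalanches, and soft modes that are extended but have a subextensive participation ratio.

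## I. Introduction

A slowly driven glass responds through sudden rearrangements. In the Sherrington–Kirkpatrick (SK) model their sizes follow a power law, both along the hysteresis loop [1] and in equilibrium [2]. The equilibrium law reflects the tail $1-q(x)\sim(\beta x)^{-2}$ of Parisi's order parameter [3].

Sharma, Andreanov and Müller [4] simulated the corresponding problem for XY spins. They found that avalanches typically involve about 5% of the spins and have a characteristic size. The softest Hessian mode had a participation ratio close to $N^{0.35}$, which they interpreted as a support of about $N^{1/3}$ sites. To explain the scarcity of small avalanches, they conjectured a discontinuity of $q(x)$ at large overlap. They left open the analytical description of the soft modes and of the zero-temperature Parisi solution.

### A. Discrete and continuous spins

For Ising spins, the zero-temperature Parisi measure is now known to have infinite support [5], and indeed full support [6,7], following the positive-temperature result of Ref. [8].

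Less is known for vector spins. Franz, Nicoletti, Parisi and Ricci-Tersenghi [9] computed the soft modes for $m\ge3$ components in a random field, in the replica-symmetric phase and at its boundary. XY spins have no such phase at zero temperature [10]. Kavokine, Müller, Georges and Parcollet [11] solved the Heisenberg Parisi equations numerically. They reported an apparent tail $1-q\sim(\beta x)^{-3}$, hence an avalanche exponent near $2/3$, and related it to the large XY avalanches of Ref. [4].

We obtain three results:

- **Theorem 1** controls all avalanches and soft modes on the hysteresis loop. It uses no replicas and no assumption about the relaxation rule.
- **Theorem 2** determines the tail of $q(x)$ and bounds the pseudogap for XY spins.
- **Theorem 3** shows that the Heisenberg exponent 3 cannot be asymptotic.

The last two are theorems about the rotation-invariant Parisi functional. That this functional describes the ground state is the usual ansatz [11], which we do not prove.

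Section II introduces the model. Section III treats the hysteresis loop, and Sec. IV treats the Parisi solution and its consequences. Section V compares the results with the simulations. The appendices contain the analytic estimates and the Heisenberg case.

## II. The fully connected model

### A. Metastable states and avalanches

The spins $\vec S_i=(\cos\phi_i,\sin\phi_i)$ have energy

$$
\mathcal H=-\frac12\sum_{ij}J_{ij}\,\vec S_i\cdot\vec S_j-H\sum_iS_i^x. \tag{1}
$$

The $J_{ij}=J_{ji}$ are independent centered Gaussians of variance $1/N$, and $J_{ii}=0$. Write $\vec h_i=H\hat e_x+(J\vec S)_i$, $h_i=\vec S_i\cdot\vec h_i$ and $\vec a\wedge\vec b=a_xb_y-a_yb_x$. A state is *metastable* if it is stationary and its Hessian $T$ is positive semidefinite:

$$
\vec S_i\wedge\vec h_i=0,\qquad T_{ij}=h_i\delta_{ij}-J_{ij}\,\vec S_i\cdot\vec S_j,\qquad T\succeq0. \tag{2}
$$

This includes the instability points, where $T$ has a zero mode.

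Under adiabatic driving, an avalanche connects two distinct metastable states at the same $H$. We take its angle changes $\Delta\phi_i$ in $(-\pi,\pi]$ and define its amplitude $\omega$ by $\omega^2=N^{-1}\sum_i\Delta\phi_i^2$.

Below, $k$ and $K$ are positive constants that may change from line to line. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to such constants.

### B. Parisi functional at zero temperature

For $m$-component spins at $H=0$, let $\gamma(q)$ be the limit of $\beta x(q)/\sqrt m$. It minimizes

$$
\mathcal P(\gamma)=\Phi(0,0)-\frac12\int_0^1q\gamma(q)\,dq \tag{3}
$$

over nonnegative, nondecreasing, right-continuous, integrable functions on $[0,1)$. Here

$$
\partial_q\Phi+\tfrac12\left(\Delta\Phi+\gamma|\nabla\Phi|^2\right)=0,\qquad\Phi(1,X)=|X|,\quad X\in\mathbb R^m. \tag{4}
$$

The cavity field is $X_1/\sqrt m$, where $dX_q=\gamma\nabla\Phi\,dq+dB_q$, $X_0=0$, and $B$ is Brownian motion.

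We recall standard facts, established for $m=1$ in Refs. [12,13] by arguments that do not depend on $m$. The function $\Phi$ is radial, convex, 1-Lipschitz, and smooth in $X$ for $q<1$. It is stable under $L^1$ approximation of $\gamma$ and uniform approximation of the terminal condition.

Let $A$ and $C$ be the tensors of second and third spatial derivatives of $\Phi$, with Euclidean norms $|A|$ and $|C|$. Inside expectations, they are evaluated at $(q,X_q)$. Itô's formula gives $d\nabla\Phi=A\,dB$ and $dA=-\gamma A^2dq+C\,dB$. Thus $\Gamma(q)=\mathbb E|\nabla\Phi|^2$ satisfies

$$
\Gamma'=\mathbb E|A|^2,\qquad\Gamma''=\mathbb E|C|^2-2\gamma\,\mathbb E\operatorname{tr}A^3. \tag{5}
$$

Linearizing (4) gives $\delta\mathcal P=\frac12\int(\Gamma-q)\,\delta\gamma\,dq$. At a minimizer, therefore, $G(q)=\int_q^1[\Gamma(t)-t]\,dt$ is nonnegative and vanishes on the support $\mathcal S$ of $d\gamma$. In particular,

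$$
\Gamma(q)=q,\qquad\Gamma'(q)\le1\qquad(q\in\mathcal S). \tag{6}
$$

For $a<b$ in $\mathcal S$, integration by parts then yields

$$
\int_a^b(q-a)(b-q)\,\Gamma''\,dq=0,\qquad\int_a^b(q-a)^2\,\Gamma''\,dq\le0. \tag{7}
$$

## III. Avalanches along the hysteresis loop

**Theorem 1.** *Fix $H_0,e_0>0$ and $\alpha\in(0,1)$. There is $\varepsilon>0$ such that, with probability tending to one as $N\to\infty$, the following hold simultaneously for all $|H|\le H_0$.*

*(a) For any two distinct metastable states at field $H$, one has $|\Delta\phi_i|\ge\varepsilon\omega$ on at least $(1-\alpha)N$ sites.*

*(b) In any metastable state, every unit eigenvector of $T$ with eigenvalue at most $e_0$ has at least $(1-\alpha)N$ components of modulus at least $\varepsilon/\sqrt N$.*

There is no lower limit on $\omega$, so the smallest avalanches are included. Taking $\alpha=1/2$ gives

$$
\frac{\left(\sum_i|\Delta\phi_i|\right)^2}{N\sum_i\Delta\phi_i^2}\ge\frac{\varepsilon^2}4
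$$

for every avalanche. Part (b) shows that deleting any $o(N)$ sites leaves a fixed fraction of the norm of the triggering mode. This rules out a fractal support.

Property (b) is the "no-gaps delocalization" proved by Rudelson and Vershynin [14] for matrices with essentially independent entries. Here the state, and hence $T$, depends on $J$ through the whole history. We use the standard combination of nets and small-ball estimates, with the state included in the net. This works only away from collinear configurations, so we exclude those first.

We work on the event $\|J\|\le3$, whose probability tends to one.

### A. Metastable states are not collinear

**Lemma 1.** *There is $\eta>0$ such that, with probability tending to one, $\sum_i(\vec S_i\wedge\vec e)^2\ge\eta N$ for all unit vectors $\vec e$ and all metastable states with $|H|\le H_0$.*

*Proof.* Suppose that a state violates the bound. Here $o(1)$ refers to $N\to\infty$ followed by $\eta\to0$, and "most sites" means all but $o(1)N$.

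Orient $\vec e$ so that $H'=He_x\ge0$, and set

$$
\sigma_i=\operatorname{sign}(\vec S_i\cdot\vec e),\qquad f_i=\sigma_i(J\sigma)_i,\qquad\lambda=\frac1{2N}\sum_if_i.
$$

Since $\sum_i|\vec S_i-\sigma_i\vec e|^2\le2\eta N$, we have $\sum_i|h_i-\sigma_iH'-f_i|=o(1)N$. The mean of the $h_i$ therefore obeys $\bar h\le H'+2\lambda+o(1)$.

We first obtain a gap in the local fields, in the spirit of Palmer and Pond [15]. Let $M_{ij}=J_{ij}\vec S_i\cdot\vec S_j$. Apply the Cauchy–Schwarz inequality for $T$ to the $i$th basis vector and the $i$th column of $M$:

$$
\left[(M^2)_{ii}\right]^2\le h_i\Big[\sum_jJ_{ij}^2h_j-(M^3)_{ii}\Big]. \tag{8}
$$

We have $\|M\|\le\|J\|$, and $M$ differs from $(\sigma_iJ_{ij}\sigma_j)$ by $O(\sqrt{\eta N})$ in Frobenius norm. On most sites, therefore,

$$
(M^2)_{ii}=(J^2)_{ii}+o(1)=1+o(1),\qquad(M^3)_{ii}=(J^3)_{ii}+o(1)=o(1).
$$

The matrix $(J_{ij}^2-1/N)$ has operator norm $o(1)$, because the expected trace of its fourth power is $O(1/N)$. Since $\sum_jh_j^2\lesssim N$, the sum in (8) equals $\bar h+o(1)$ on most sites. These estimates hold with probability tending to one, uniformly in the state.

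It follows that $\bar h\ge1-o(1)$ and that, on most sites,

$$
\sigma_iH'+f_i\ge\chi-o(1),\qquad\chi=\frac1{H'+2\lambda}. \tag{9}
$$

We now count the Ising configurations obeying (9), as in Ref. [16]. For fixed $\sigma$, we have $\Pr(|\lambda|>l)\le2e^{-Nl^2}$. Since $0.84^2>\ln2$, we may assume $|\lambda|\le0.84$ for all $\sigma$.

The covariance of the $f_i$ is $(1-2/N)\delta_{ij}+1/N$. With $\psi$ the standard Gaussian density, their joint density is at most

$$
Ke^{N\lambda^2}\prod_i\psi(f_i)=Ke^{-N\lambda^2/2}\prod_i\psi(f_i-\lambda).
$$

Restrict $(H',\lambda)$ to a cell of size $o(1)$, integrate over (9), and sum over $\sigma$ and over the exceptional sites. The expected number of configurations is at most $e^{N[\Sigma+o(1)]}$, where

$$
\Sigma=-\frac{\lambda^2}2+\ln\Big(1+\int_{H'-d}^{H'+d}\psi(x)\,dx\Big),\qquad d=\lambda-\chi. \tag{10}
$$

If $d\le0$, then $\Sigma<0$. If $d>0$, put $x=\max(H'-d,0)$. Since $\lambda^2\ge4\chi d$, we have $\Sigma\le2d[\psi(x)-\chi]$. Were $\chi\le\psi(x)$, we would obtain

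$$
x+2.52\ge H'-d+3\lambda=\chi+\frac1\chi\ge\psi(x)+\frac1{\psi(x)}\ge2.89+x^2,
$$

which is impossible.

Thus $\Sigma<0$ throughout the compact set $0\le H'\le H_0$, $|\lambda|\le0.84$, $H'+2\lambda\ge1/2$. For sufficiently small $\eta$, the expected number of configurations tends to zero. ∎

### B. A small-ball estimate

The equations used below do not involve $J_{ii}$. We may therefore fill the diagonal with independent Gaussians of variance $2/N$.

**Lemma 2.** *Let $U$ be a set of at least $N/2$ sites, and let $d\in\{1,2\}$. For $i\in U$ and $\mu\le d$, let $v_i^\mu\in\mathbb R^N$ be deterministic vectors in a common subspace of dimension at most four. Suppose that $\|\sum_\mu x_\mu v_i^\mu\|^2\ge kN|x|^2$ for every $i\in U$ and $x\in\mathbb R^d$. Then the vector $\zeta_i^\mu=(Jv_i^\mu)_i$ lies in any given ball of radius $\varepsilon\sqrt N$ with probability at most $(K\varepsilon)^{d|U|-16}$. The constant $K$ depends only on $k$.*

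*Proof.* Given coefficients $x_i^\mu$, let $Y$ be the matrix with rows $\sum_\mu x_i^\mu v_i^\mu$ for $i\in U$ and zero rows elsewhere. Then

$$
\operatorname{Var}(x\cdot\zeta)=N^{-1}\left(\operatorname{tr}YY^{\mathsf T}+\operatorname{tr}Y^2\right).
$$

If $\Pi$ projects onto the common subspace, then $Y=Y\Pi$. The second trace thus vanishes under the at most 16 linear conditions $\Pi Y\Pi=0$.

Hence a projection of $\zeta$ of dimension $D=d|U|-16$ has covariance at least $k$. Multiplying the density bound $(2\pi k)^{-D/2}$ by the volume of the ball proves the claim. ∎

### C. Spread of the spin directions

**Lemma 3.** *For each $\alpha>0$ there is $\varepsilon_1>0$ such that, with probability tending to one, no metastable state with $|H|\le H_0$ has $\alpha N$ spins satisfying $|\vec S_i\wedge\vec e|\le\varepsilon_1$ for a common unit vector $\vec e$.*

*Proof.* Given such a state, round $H$, the direction of $\vec e$, and all angles to multiples of $\varepsilon_1$. Each of the $\alpha N$ distinguished spins has a bounded number of possible values. There are thus at most $K^N\varepsilon_1^{-(1-\alpha)N-2}$ rounded configurations.

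A rounded configuration satisfies the stationarity equations up to an error of norm $K\varepsilon_1\sqrt N$. By Lemma 1, for small $\varepsilon_1$ its vectors $v_i=(\vec S_i\wedge\vec S_j)_j$ have squared norm at least $\eta N/2$.

For a fixed configuration with this last property, Lemma 2 bounds the probability of so small an error by $(K\varepsilon_1)^{N-16}$. The union bound is $\varepsilon_1^{-18}(K\varepsilon_1^\alpha)^N$, which tends to zero for small $\varepsilon_1$. ∎

### D. Support of avalanches and soft modes

We now prove Theorem 1. Identify the plane with $\mathbb C$.

For an avalanche from $\vec S$ to $\vec S'$, put $a_i=\Delta\phi_i/\omega$ and $e=0$. For an eigenvector $a$ with eigenvalue $e$, put $\omega=0$ and rescale $a$. In both cases $\sum_ia_i^2=N$. Define

$$
\vec Z_j=\vec S_j\,\frac{\exp(\mathrm i\omega a_j)-1}{\omega},\qquad\vec S_j'=\vec S_j+\omega\vec Z_j,
$$

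by continuity at $\omega=0$. Then

$$
\vec S_i\wedge\vec h_i=0,\qquad\vec Z_i\wedge\vec h_i+\vec S_i'\wedge(J\vec Z)_i=e\,\vec Z_i\wedge\vec S_i. \tag{11}
$$

The second equation expresses stationarity of $\vec S'$ for an avalanche, and $Ta=ea$ for an eigenvector.

Suppose that $|a_j|<\varepsilon$ on a set $V$ of at least $\alpha N$ sites. Constants below may depend on $\alpha,H_0,e_0$, but not on $\varepsilon$.

*Two lower bounds.* Lemma 3, used with $\alpha/2$, gives

$$
\sum_{j\in V}(\vec p\wedge\vec S_j)^2\ge kN|\vec p|^2\qquad\text{for all }\vec p\in\mathbb R^2. \tag{12}
$$

Since $|\vec Z_j|\ge2|a_j|/\pi$, the matrix $\sum_j\vec Z_j\vec Z_j^{\mathsf T}$ has an eigenvalue at least $N/5$. Apply Lemma 3, with $\alpha/8$, to $\vec S'$ and the corresponding axis. Discard also the at most $\alpha N/8$ sites where $a_i^2>8/\alpha$. There remains a set $U$ of at least $(1-\alpha/4)N$ sites on which

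$$
|a_i|\le K,\qquad\sum_j(\vec S_i'\wedge\vec Z_j)^2\ge kN. \tag{13}
$$

*Rounding.* Round the $\phi_i$ and $a_i$ to multiples of $\varepsilon$, the latter toward zero. Round $\omega,H,e$ to multiples of $\varepsilon/N$. This changes $\vec S_i$ and $\vec S_i'$ by at most $K\varepsilon$, and $\vec Z_i$ by at most $K\varepsilon(1+|a_i|)$.

For small $\varepsilon$, the bounds (12) and (13) persist. Equations (11), restricted to $U$, hold up to an error of norm $K\varepsilon\sqrt N$. Moreover, $\vec Z$ now vanishes on $V$.

A ball of radius $\sqrt N$ contains at most $K^N\varepsilon^{-n}$ points of $\varepsilon\mathbb Z^n$ for $n\le N$. Including the choices of $U$ and $V$, the number of rounded configurations is therefore at most

$$
(N/\varepsilon)^3K^N\varepsilon^{-(2-\alpha)N}. \tag{14}
$$

*Probability for a fixed configuration.* In (11), the $i$th row of $J$ multiplies the vectors

$$
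v_i^1=(\vec S_i\wedge\vec S_j)_j,\qquad v_i^2=(\vec Z_i\wedge\vec S_j+\vec S_i'\wedge\vec Z_j)_j.
$$

They lie in the span of the four component vectors of $\vec S$ and $\vec Z$. For $w=x_1v_i^1+x_2v_i^2$, we have

$$
w_j=\vec p\wedge\vec S_j+x_2\,\vec S_i'\wedge\vec Z_j,\qquad\vec p=x_1\vec S_i+x_2\vec Z_i.
$$

Restricting to $j\in V$ and using (12) gives $|\vec p|\le K\|w\|/\sqrt N$. Equation (13) then gives the same bound for $|x_2|$, and hence for $|x_1|$.

Lemma 2 thus applies with $d=2$ and gives a probability at most $(K\varepsilon)^{(2-\alpha/2)N-16}$. Its product with (14) is at most $N^3\varepsilon^{-19}(K\varepsilon^{\alpha/2})^N$. This tends to zero for small $\varepsilon$, proving Theorem 1. ∎

## IV. Marginal stability and the pseudogap

Theorem 1 determines neither the distribution of sizes nor the largest components of a mode. We address these in equilibrium. Let $F(y)=\Pr(|X_1|\le y)$.

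**Theorem 2.** *For $m=2$, the functional (3) has a minimizer. For every minimizer there are $k,K,\delta>0$ such that*

$$
\frac{k}{\sqrt{1-q}}\le\gamma(q)\le\frac5{\sqrt{1-q}}\qquad\text{for all }q\text{ near }1, \tag{15}
$$

$$
k\,t^{3-\delta}\le\frac{F(ty)}{F(y)}\le K\,t^{2+\delta}\qquad(0<t,y\le1), \tag{16}
$$

$$
\mathbb E|X_1|^{-2}=1. \tag{17}
$$

Equation (15) says that $1-q(x)\asymp(\beta x)^{-2}$. In particular, no jump separates $q=1$ from the remaining overlaps.

If the density of the field modulus behaves as $y^\theta$, then (16) forces $1<\theta<2$. A smooth density in the plane would give an odd integer $\theta$, so the pseudogap is anomalous.

### A. Scale-by-scale estimates

Put

$$
\tau=1-q,\qquad\ell=\sqrt\tau=e^{-s},\qquad c=\gamma\ell,\qquad\xi=|X_q|/\ell.
$$

A dot denotes $d/ds$. Define the field density at the origin, smoothed on the scale $\ell$, and its integrals:

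$$
p(s)=(2\pi\tau)^{-m/2}\,\mathbb E\,e^{-\xi^2/2},\qquad I_j(s)=1+\int_0^sp(s')\,e^{(j-m)s'}ds'.
$$

Appendix A proves the following.

**Lemma 4.** *For $m=2,3$, a minimizer exists, and every minimizer has these properties.*

1. *$c\le5$.*
2. *$0\le-\dot p\lesssim cp$ and $F(\ell)\asymp\ell^mp$.*
3. *$\mathbb E\operatorname{tr}A^j\asymp I_j$ for each $j>0$, and $\mathbb E|C|^2\lesssim I_4$.*
4. *For $q\ge1/2$, $-\dot p\gtrsim cp$ and $\mathbb E|C|^2\gtrsim\ell^{m-4}p$.*
5. *As $q\to1$, $\Gamma\to1$ and $|A|^2\to(m-1)|X_1|^{-2}$ almost surely.*
6. *$\gamma\lesssim I_4/I_3$.*

These estimates describe a feedback. Replica symmetry breaking depletes small fields at a rate of order $c$, while strong depletion makes $c$ small.

### B. Proof of Theorem 2

*Depletion cannot be too strong.* Let $\nu=\dot I_3/I_3=pe^s/I_3$. Since $p$ is nonincreasing, $\nu\lesssim1$.

For $s\ge L$, split the integral in $I_4$ at $s-L$ and use $|\dot p|\lesssim p$. This gives $\ell I_4/I_3\le e^{-L}+K_L\nu$. By items 2 and 6,

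$$
\frac{\dot\nu}\nu=1-\nu+\frac{\dot p}p\ge1-\nu-K\left(e^{-L}+K_L\nu\right).
$$

Choose $L$ with $Ke^{-L}\le1/2$. Then $\nu$ increases whenever it is below a fixed threshold, so $\nu\asymp1$.

It follows that $I_3\asymp p/\ell$. Equation (5) and items 3 and 4 now give

$$
\Gamma''\ge\frac p\tau\,(k-Kc)\qquad(q\ge1/2). \tag{18}
$$

*Gaps in the support are short.* Suppose that $\gamma$ is constant on $(a,b)$ with $a\ge1/2$. On this interval $c\le5\sqrt{\tau/\tau_a}$, so $\int c\,ds\le5$ and $p\asymp p_a$. Here subscripts indicate the overlap. Hence

$$
\Gamma''\ge p_a\left(\frac k\tau-\frac K{\sqrt{\tau\tau_a}}\right). \tag{19}
$$

If $b=1$, then $\Gamma'\to\infty$. Since $\Gamma\to1$, this gives $\Gamma(q)<q$ and $G(q)<0$ near 1, a contradiction. Thus $\mathcal S$ accumulates at 1.

If $a,b\in\mathcal S$, inserting (19) into the second relation of (7) gives $k\ln(\tau_a/\tau_b)-K\le0$. The ratio $\tau_a/\tau_b$ is therefore uniformly bounded.

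*Lower bound on $\gamma$.* Every $q$ near 1 is consequently preceded by two support points $a<b\le q$ with $\tau_a\lesssim\tau$. By (7), $\Gamma''\le0$ somewhere between them. At such a point, (18) forces $c\gtrsim1$. Monotonicity of $\gamma$ proves (15).

*Pseudogap and marginality.* For large $s$, we now have $-\dot p/p\ge\delta$ and $\dot I_3/I_3\ge\delta$ for some $\delta>0$. Together with $F(\ell)\asymp\ell^2p\asymp\ell^3I_3$, these give both sides of (16).

Finally, $\Gamma'=1$ somewhere between any two support points, by (6). The variables $|A|^2$ are uniformly integrable, because $I_{2+\delta/2}$ is bounded. Equation (5) and item 5 give (17). ∎

### C. Statistics of equilibrium avalanches

This subsection and the next combine Theorem 2 with the replica and cavity methods. Their conclusions hold at the level of rigor of those methods.

Le Doussal, Müller and Wiese [2, Eq. (57)] express the density of ground-state jumps as a sum over level crossings. Low-lying states at overlap $q$ have density $d(\beta x)$ per unit energy. Their magnetization differences are Gaussian, and they cross the ground state at a rate proportional to that difference.

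For XY spins, $\beta x=\sqrt2\,\gamma$, and $\mu=\Delta M_x/\sqrt N$ has variance $\tau$. The density of small jumps per unit of $\sqrt NH$ is thus

$$
\rho(\mu)=\sqrt2\,\mu\int\frac{e^{-\mu^2/2\tau}}{\sqrt{2\pi\tau}}\,d\gamma(q). \tag{20}
$$

By (15), the range $\mu\le\ell\le L\mu$ has $d\gamma$-mass of order $1/\mu$ for a large fixed $L$. This bounds $\rho$ from below. Summing the upper bound in (15) over dyadic values of $\ell$ gives $\rho\lesssim\mu\sum_\ell\ell^{-2}e^{-\mu^2/2\ell^2}$. Therefore

$$
\rho(\mu)\asymp\frac1\mu\qquad(\mu\to0). \tag{21}
$$

Equilibrium XY avalanches near zero field are scale-free, with the same exponent as in the SK model.

### D. Participation ratio of the soft modes

We use the cavity treatment of the Hessian [9,17], omitting the global rotation mode. The diagonal entries are $y_i+\frac12\langle y^{-1}\rangle$, where $y$ is distributed as $|X_1|/\sqrt2$. The off-diagonal variance is $1/2N$. For $E>0$,

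$$
\left[(T+E)^{-1}\right]_{ii}=\frac1{y_i+z},\qquad z=E+\frac12\Big\langle\frac1y-\frac1{y+z}\Big\rangle.
$$

Equation (17) reads $\frac12\langle y^{-2}\rangle=1$, so the terms linear in $z$ cancel:

$$
E=\frac{z^2}2\Big\langle\frac1{y^2(y+z)}\Big\rangle\asymp\frac{F(z)}z. \tag{22}
$$

The last estimate holds for small $z$ and uses both sides of (16).

Let $a^{(n)}$ be the unit eigenvectors and $e_n$ their eigenvalues. Differentiating the resolvent gives the weight of the soft modes on site $i$:

$$
w_i=\sum_n\frac{E^2\,[a_i^{(n)}]^2}{(e_n+E)^2}=\frac{E^2\,dz/dE}{(y_i+z)^2}. \tag{23}
$$

By (22), $dz/dE\asymp z/E$. The number of contributing modes and their participation ratio are therefore

$$
\sum_iw_i\asymp NF(z),\qquad\frac{(\sum_iw_i)^2}{\sum_iw_i^2}\asymp\frac{Nz^4}{F(z)}. \tag{24}
$$

Since $\langle y^{-2}\rangle$ converges, typical sites carry the norm, in agreement with Theorem 1. Since $\langle y^{-4}\rangle$ diverges, the rare sites with $y\asymp z$ control the participation ratio.

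The usual finite-size extrapolation sets $NF(z)\sim1$ for the softest mode. By (16), its participation ratio $n_1$ then lies between $N^{\delta'}$ and $N^{2/3-\delta'}$ for some $\delta'>0$. If $F(y)\sim y^{1+\theta}$, the spectral density vanishes as $e^{1/\theta}$, and

$$
e_1\sim N^{-\theta/(1+\theta)},\qquad n_1\sim N^{2(\theta-1)/(\theta+1)}. \tag{25}
$$

## V. Discussion and conclusion

Theorem 1 replaces the numerical observation that typical avalanches span the system by a proof covering every avalanche and almost every spin. It also excludes a fractal support for the triggering mode. It does not bound the fourth-moment participation ratios measured in Ref. [4], which are sensitive to a few large components.

Section IV explains how those ratios can be subextensive for an extended mode. The measured $n_1\sim N^{0.35}$ corresponds through (25) to $\theta\approx1.42$, within the range allowed by Theorem 2. A formal first-order expansion about $m=3$, given in Appendix B, yields $\theta\approx1.56$. The comparison is only indicative, since the simulations were performed out of equilibrium and at finite field.

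The scarcity of small avalanches in Ref. [4] cannot be attributed to a discontinuity of the rotation-invariant Parisi solution. Jumps at intermediate overlaps are not excluded, but they cannot alter (21). We also note that the stated resolution of those simulations, $\Delta M_x\approx0.005N$, is about $0.3\sqrt N$ at the largest size. This leaves little of the range $\mu\ll1$ accessible.

The size distribution of the driven avalanches remains undetermined. So do the existence and exact value of a single exponent $\theta$.

## Appendix A: Proof of Lemma 4

### Radial estimates

Let $r=|X|$, $n=m-1$, $\kappa=m+4$ and $W=r^2+\kappa\tau$. Define $u=\partial_r\Phi$, $g=u/r$ and $v=-g_r/r$. The eigenvalues of $A$ are $u_r\ge0$ and $g$, the latter with multiplicity $n$. Also, $|C|^2=u_{rr}^2+3ng_r^2$.

With $\Delta_d$ the radial Laplacian in dimension $d$, differentiation of (4) gives

$$
\partial_\tau g=\tfrac12\Delta_{m+2}g+\gamma gu_r,\qquad\partial_\tau v=\tfrac12\Delta_\kappa v+\gamma uv_r+\gamma(3g+u_r)v. \tag{A1}
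$$

The function $W^{-3/2}$ is a subsolution of the second equation, because

$$
(\tfrac12\Delta_\kappa-\partial_\tau)W^{-3/2}=\tfrac{15}2r^2W^{-7/2},\qquad(u\partial_r+3g)W^{-3/2}=3g\kappa\tau W^{-5/2}.
$$

Apply the maximum principle with terminal condition $\sqrt{r^2+\epsilon}$ and $W$ replaced by $W+\epsilon$, and let $\epsilon\to0$. This gives $v\ge W^{-3/2}$.

Integrating from infinity gives $g\ge W^{-1/2}$. Since $r\le1/g$, we also have $W^{-1/2}\ge g-\kappa\tau g^3/2$. With $u_r=g-r^2v$, we obtain

$$
W^{-1/2}\le g\le\frac1r,\qquad0\le u_r\le\min\left(g,\tfrac32\kappa\tau g^3\right),\qquad|C|^2\ge\frac{r^2}{W^3}. \tag{A2}
$$

### Upper bound and existence

We claim that if $c>5$ at some $q$, then

$$
1-u^2<n\tau g^2\qquad\text{for all }r. \tag{A3}
$$

Replacing $\gamma$ on $[q,1)$ by the constant $\gamma(q)$ can only decrease $g$, by comparison in (A1). It suffices to treat that case.

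Rescale to $\tau=1$. Then $\Phi=c^{-1}\ln\mathbb E\,e^{cR}$ with $R=|X+B_1|$. Taking the Laplacian gives

$$
u_r+ng=c(1-u^2)+n\langle R^{-1}\rangle,
$$

where the average is tilted by $e^{cR}$.

The tilted law is that of the endpoint of a diffusion with drift of modulus at most $c$. Hence $\langle R\rangle\le c+\sqrt{r^2+m}\le c+1/g+mg/2$. By convexity,

$$
\langle R^{-1}\rangle\ge\frac{g-mg^3/2}{1+cg}.
$$

Equation (A2) gives both $u_r\le\frac32\kappa g^3$ and $u_r\le\sqrt{3\kappa/2}\,g^2$. Combining these bounds,

$$
c\,(1-u^2-ng^2)\le\frac{g^3}{1+cg}\Big[\frac{3\kappa+nm}2+c\sqrt{\frac{3\kappa}2}-nc^2\Big].
$$

For $m=2$, the bracket is $10+3c-c^2$. It is negative for $c>5$, as it is for $m=3$. This proves (A3).

Averaging (A3) gives $1-\Gamma<\tau\Gamma'$, which contradicts (6) if $q\in\mathcal S$. Thus $c\le5$ on $\mathcal S$. The bound extends to all $q$, since $\gamma$ is locally constant off $\mathcal S$.

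For existence, first impose $\gamma\le\Lambda$, which gives a compact set in $L^1$. Moving mass within $d\gamma$ shows that, at a constrained minimizer, $G$ is minimal on $\mathcal S$. Thus (6), and hence $c\le5$, still hold. As $\Lambda\to\infty$, Helly's theorem and dominated convergence give an unconstrained minimizer.

### Derivative bounds

Since $c\le5$, the drift is bounded after rescaling lengths by $\ell$ on the time interval $[\tau/2,\tau]$. Interior parabolic estimates give $|\nabla^j\Phi|\lesssim\ell^{1-j}$.

For $r\ge2\ell$, apply the same estimates to $f=1-u\lesssim\tau/r^2$. This function obeys

$$
\partial_\tau f=\tfrac12\Delta_mf+\gamma uf_r+\frac{nu}{2r^2},
$$

so $|u_{rr}|\lesssim r^{-2}$. Together with (A2) and $|g_r|\le g/r$, this yields

$$
\operatorname{tr}A^j\asymp(r+\ell)^{-j},\qquad|C|^2\lesssim(r+\ell)^{-4}. \tag{A4}
$$

### Distribution of the fields

Let $P(q,r)$ be the density of $X_q$. As in the Ising case [6], $Pe^{-\gamma\Phi}$ is radially nonincreasing. Indeed, for a step function $\gamma$, it solves the heat equation between jumps and is multiplied by a radially decreasing function at each jump. The general case follows by approximation.

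Since $u\le1$ and $c\le5$, the function $Pe^{-5r/\ell}$ is also nonincreasing. Hence, for any fixed bounded $f\ge0$ with Gaussian decay,

$$
\mathbb Ef(\xi)\lesssim\Pr(\xi\le1)\asymp\ell^mp. \tag{A5}
$$

The kernel defining $p$ solves the backward heat equation. Itô's formula therefore gives

$$
-\dot p=2c\,(2\pi\tau)^{-m/2}\,\mathbb E\left[u\,\xi\,e^{-\xi^2/2}\right], \tag{A6}
$$

and so $0\le-\dot p\lesssim cp$.

Next, $|X_1-X_q|\le10\ell+|B_1-B_q|$, and the Brownian increment is independent of $X_q$. With (A5), this gives $F(\ell)\lesssim\ell^mp\lesssim F(12\ell)$. Since $|\dot p|\lesssim p$, item 2 follows.

The same comparison, followed by integration against $F$, gives

$$
\mathbb E(|X_q|+\ell)^{-j}\asymp\mathbb E(|X_1|+\ell)^{-j}\asymp I_j. \tag{A7}
$$

With (A4), this proves item 3. Item 5 follows from (A2), since $X_1\ne0$ almost surely and $1-\Gamma\lesssim\tau I_2\to0$.

For item 4, start at overlap $q-\tau$. There, $|X|\le\sqrt2\,\ell$ has probability at least $k\ell^mp$. The drift displacement up to overlap $q$ is at most $5\ell$. A Brownian increment of modulus between $8\ell$ and $9\ell$ thus leads to $1\le\xi\le16$. Hence $\Pr(1\le\xi\le16)\gtrsim\ell^mp$. Inserting this into (A2) and (A6) proves item 4.

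### The feedback inequality

The first relation in (7) also holds for $b=1$, because $G(1)=0$, $\Gamma\to1$ and $\tau\Gamma'\lesssim\tau I_2\to0$.

Let $a\in\mathcal S$ and $q>a$. Then $\gamma I_3\ge(\gamma I_3)_a$. Monotonicity of $p$ also gives $I_4\lesssim(I_4)_a\,\tau_a/\tau$. Equations (5) and (7) therefore imply

$$
\tau_a^3\,(\gamma I_3)_a\lesssim\tau_a^3\,(I_4)_a.
$$

This is item 6 on $\mathcal S$. The ratio $I_4/I_3$ is nondecreasing, because $\dot I_4=e^s\dot I_3$ and $I_4\le e^sI_3$. The bound thus extends to all $q$. ∎

## Appendix B: Heisenberg spins

Here $\simeq$ means that the ratio of the two sides tends to one.

**Theorem 3.** *For $m=3$, either a minimizer $\gamma$ is constant near 1, or $\mathcal S$ contains an interval $[q_0,1)$ and*

$$
\gamma\simeq\frac{2\sqrt\pi}{4+\pi}\,\frac1{\sqrt\tau\,\ln(1/\tau)},\qquad F(y)=y^3\,[\ln(1/y)]^{-4/(4+\pi)+o(1)} \tag{B1}
$$

*as $\tau,y\to0$.*

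The continuous $q(x)$ found numerically in Ref. [11] points to the second alternative. Neither alternative permits a tail $(\beta x)^{-3}$. The form (B1) has local exponent $2s/(s-1)$, equal to 3 at $1-q=e^{-6}$, which may explain the reported value.

*Proof.* Since $p$ is nonincreasing, Chebyshev's integral inequality gives $\ell I_4\le e^{-s}+I_3/s$. By Lemma 4, $c\lesssim1/s$ and $\dot p/p\to0$.

Consequently $I_4\simeq p/\ell$, $I_5\simeq p/(2\tau)$ and $c\lesssim p/I_3$. The last bound gives $\dot I_3=p\gtrsim I_3^{-K}$, so $I_3\to\infty$.

Because $c\to0$, the rescaled function $\Phi(q,\ell X)/\ell$ converges with its derivatives to $\Phi_0(X)=\mathbb E|X+B_1|$.

The laws of $X_q/\ell$ and $X_1/\ell$, divided by $\ell^3p$, converge locally to Lebesgue measure. To see this, start at overlap $1-L\tau$. The subsequent drift displacement is $o(\ell)$. By (A5), free diffusion gives the density $p\,[1+O(L^{-1/2})+o(1)]$ at distances $O(\ell)$. Let $q\to1$ and then $L\to\infty$.

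It follows that $F(\ell)\simeq\frac{4\pi}3\ell^3p$ and

$$
\mathbb E|C|^2\simeq\frac p\ell\int|\nabla^3\Phi_0|^2=\frac p\ell\int\frac{d^3k}{(2\pi)^3}\frac{(8\pi)^2e^{-k^2}}{k^2}=16\sqrt\pi\,\frac p\ell.
$$

Here the region $\xi>L$ contributes only $O(p/(L\ell))$, by the comparison used in (A7).

For $\operatorname{tr}A^3$, bounded values of $\xi$ contribute $O(p)=o(I_3)$. At large $\xi$, (A2) gives $\operatorname{tr}A^3\simeq2/r^3$. Thus

$$
\mathbb E\operatorname{tr}A^3\simeq2\,\mathbb E(|X_1|+\ell)^{-3}\simeq8\pi I_3.
$$

Gaussian integration by parts in (A6) gives

$$
-\frac{\dot p}p\simeq2c\,\mathbb E\,\Delta\Phi_0(B_1)=\frac{4c}{\sqrt\pi}.
$$

On an interval near 1 where $\gamma$ is constant, Itô's formula gives

$$
\Gamma'''=\mathbb E\left[|\nabla^4\Phi|^2-12\gamma A_{ij}C_{ikl}C_{jkl}+6\gamma^2\operatorname{tr}A^4\right]\ge(k-Kc)\frac p{\ell^3}>0.
$$

If both endpoints lay in $\mathcal S$, strict convexity and (6) would give $\Gamma'<1$ inside. This contradicts $\Gamma=q$ at the endpoints.

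Unless $\gamma$ is constant near 1, the support therefore contains an interval $[q_0,1)$, on which $\Gamma''=0$. With $\nu=p/I_3$, Eq. (5) gives $c\simeq\nu/\sqrt\pi$. Hence

$$
-\frac{\dot p}p\simeq\frac{4\nu}\pi,\qquad\frac d{ds}\frac1\nu\to1+\frac4\pi.
$$

Integration yields (B1). ∎

Formally continuing these relations to $m=3-\epsilon$ gives $\dot\nu/\nu=\epsilon-(1+4/\pi)\nu$ for $\nu=\dot I_3/I_3$. At the fixed point, $F(y)\sim y^{3-\nu}$, so

$$
\theta\approx2-\frac{\pi\epsilon}{4+\pi}.
$$

This uncontrolled extrapolation gives $1.56$ for XY spins. For Ising spins it gives $1.12$, compared with the known value 1.

## References

[1] F. Pázmándi, G. Zaránd and G. T. Zimányi, Phys. Rev. Lett. **83**, 1034 (1999).

[2] P. Le Doussal, M. Müller and K. J. Wiese, Phys. Rev. B **85**, 214402 (2012); arXiv:1110.2011.

[3] H.-J. Sommers and W. Dupont, J. Phys. C **17**, 5785 (1984); S. Pankov, Phys. Rev. Lett. **96**, 197204 (2006).

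[4] A. Sharma, A. Andreanov and M. Müller, Phys. Rev. E **90**, 042103 (2014); arXiv:1406.6845.

[5] A. Auffinger, W.-K. Chen and Q. Zeng, Commun. Pure Appl. Math. **73**, 921 (2020).

[6] H.-B. Chen, arXiv:2607.18032.

[7] OpenAI, *Full support of the zero-temperature Sherrington–Kirkpatrick order parameter*, preprint (2026), github.com/openai/math.

[8] P. Lopatto, arXiv:2607.11756.

[9] S. Franz, F. Nicoletti, G. Parisi and F. Ricci-Tersenghi, SciPost Phys. **12**, 016 (2022).

[10] A. Sharma and A. P. Young, Phys. Rev. E **81**, 061115 (2010).

[11] N. Kavokine, M. Müller, A. Georges and O. Parcollet, Phys. Rev. Lett. **133**, 016501 (2024); arXiv:2312.14598.

[12] A. Auffinger and W.-K. Chen, Ann. Probab. **45**, 4617 (2017).

[13] W.-K. Chen, M. Handschy and G. Lerman, Probab. Theory Relat. Fields **171**, 53 (2018).

[14] M. Rudelson and R. Vershynin, Geom. Funct. Anal. **26**, 1716 (2016).

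[15] R. G. Palmer and C. M. Pond, J. Phys. F **9**, 1451 (1979).

[16] F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980).

[17] A. J. Bray and M. A. Moore, J. Phys. C **14**, 2629 (1981).
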